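# Nondynamical r-matrix structures for the elliptic $BC_n$ and $G(m,1,n)$ Calogero–Moser models and for the van Diejen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Yang showed that Krichever's Lax operator for the elliptic $A_{n-1}$ Calogero–Moser model is gauge equivalent to one with a numerical r-matrix. We extend this from the symmetric group $G(1,1,n)$ to the groups $G(m,1,n)$, $m=2,3,4,6$, for all $n$ and all couplings. The case $m=2$ is the five-coupling Inozemtsev model, which contains the $B_n$, $C_n$, $D_n$ and $BC_n$ models. We also construct a Lax operator with a numerical quadratic r-matrix structure for its relativistic version, the $n$-particle van Diejen model with nine couplings. All the r-matrices are built from Belavin's $Z_N$-symmetric r-matrix with $N=mn$.

## 1 Introduction

Krichever's Lax operator [23] for the elliptic $A_{n-1}$ Calogero–Moser (CM) model has an r-matrix that depends on the particle positions [5,31]. Hou and Yang [17] removed this dependence by conjugating with the vertex–face intertwiner, and found Belavin's r-matrix. The same was later done for the Ruijsenaars–Schneider model [18] and for the degenerate CM models [12]. Levin, Olshanetsky and Zotov [24] interpreted the transformation as a Hecke modification which turns the CM model into an elliptic top.

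Outside type $A$ the known results are partial. Forger and Winterhalder [14] studied Lax operators attached to symmetric pairs. They found that the r-matrix can be made numerical for $C_n$ and $D_n$, but not, within their class of Lax operators, for $B_n$ and $BC_n$. The general model of this type is Inozemtsev's [19], with five couplings. It has a $2n\times2n$ Lax operator [32], recently extended to spin variables [8]. A numerical r-matrix for it was found for $n=1$, where it becomes the Zhukovsky–Volterra gyrostat [25].

The relativistic version is van Diejen's model [7,22], whose Lax matrix is due to Chalykh [6]. Pusztai [28] asked whether relativistic models not of type $A$ admit numerical r-matrices. Mostovskii and Zotov [27] recently related the elliptic van Diejen model to the reflection equation with the XYZ r-matrix, again for $n=1$.

We treat both models for every $n$. Theorem 1 gives a numerical r-matrix for the Inozemtsev model, and by the same proof for its analogues on elliptic curves with automorphisms of order $3$, $4$ and $6$. It does not conflict with [14], because for $B_n$ and $BC_n$ we start from a different Lax operator. Theorem 2 gives a numerical quadratic structure for the van Diejen model. Both theorems hold on the $2n$-dimensional phase space itself, with no auxiliary variables or constraints.

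Several tools are borrowed:

- the realization of Belavin's matrix on theta functions [13,29];
- the averaging of an r-matrix over a finite group (see [2], and [26] for the $Z_2$ reduction of elliptic tops);
- the Komori–Hikami K-matrix [21];
- Hasegawa's way of introducing a coupling by shifting the argument of the intertwiner [16], which was combined with open boundaries in [11].

Section 2 recalls the two kinds of r-matrix structure. Section 3 describes the numerical r- and K-matrices, and Section 4 reviews the models. The new Lax operators are given in Sections 5 and 6, and Section 7 contains some discussion. The longer proofs are in the appendices.

## 2 Linear and quadratic r-matrix structures

We use the bracket $\{f,f'\}=\sum_i(\partial_{q_i}f\,\partial_{p_i}f'-\partial_{p_i}f\,\partial_{q_i}f')$. Subscripts $1,2,3$ label tensor factors, and $P$ is the permutation of two factors. A matrix is *numerical* if it does not depend on $(q,p)$.

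A linear r-matrix structure is a relation
$$\{L_1(u),L_2(v)\}=[R_{12}(u,v),L_1(u)]-[R_{21}(v,u),L_2(v)].\tag{1}$$
It implies [3] that the functions $\operatorname{tr}L(u)^k$ are in involution, and that $\frac1k\operatorname{tr}L(v)^k$ generates the flow $\dot L(u)=[\operatorname{tr}_2(R_{12}(u,v)L_2(v)^{k-1}),L(u)]$.

For the quadratic case, fix a numerical $r(u)=r_{12}(u)$. For a matrix function $X$ write $X_1=X_1(u)$, $X_2=X_2(v)$ and
$$\mathcal B[X]=r(u-v)X_1X_2+X_1X_2\,r(v-u)-X_1\,r(-u-v)X_2-X_2\,r(u+v)X_1.\tag{2}$$
The classical reflection equation is $\{X_1,X_2\}=\mathcal B[X]$. The following is Sklyanin's construction [30].

**Proposition 1.** *Let $\mathcal K$ satisfy the reflection equation. Let $\bar K$ be numerical, with $\mathcal B[\bar K]=0$ and with $\bar K(-u)\bar K(u)$ a nonzero scalar function. Then $\mathcal L(u)=\bar K(-u)\mathcal K(u)$ satisfies*
$$\{\mathcal L_1,\mathcal L_2\}=r^a\mathcal L_1\mathcal L_2+\mathcal L_1\mathcal L_2r^d-\mathcal L_1r^b\mathcal L_2-\mathcal L_2r^c\mathcal L_1\tag{3}$$
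*with the numerical matrices*
$$r^a=(\bar K_1\bar K_2)^{-1}r(u-v)\bar K_1\bar K_2,\qquad r^d=r(v-u),$$
$$r^b=\bar K_2^{-1}r(-u-v)\bar K_2,\qquad r^c=\bar K_1^{-1}r(u+v)\bar K_1.$$
*The functions $\operatorname{tr}\mathcal L(u)^k$ are in involution, and $\operatorname{tr}\mathcal L(v)$ generates the flow $\dot{\mathcal L}(u)=[\operatorname{tr}_2((r^a-r^c)\mathcal L_2),\mathcal L(u)]$.*

**Proof.** Multiplying the reflection equation on the left by $\bar K_1(-u)\bar K_2(-v)$ gives (3). Moreover
$$r^a+r^d-r^b-r^c=(\bar K_1\bar K_2)^{-1}\mathcal B[\bar K]=0.$$
Hence $\{\operatorname{tr}\mathcal L(u)^k,\operatorname{tr}\mathcal L(v)^l\}=kl\operatorname{tr}\big(\mathcal L_1^k\mathcal L_2^l(r^a+r^d-r^b-r^c)\big)=0$. The flow is obtained by applying $\operatorname{tr}_2$ to (3). $\square$

## 3 Elliptic functions, the $Z_N$-symmetric r-matrix and the K-matrix

Let $m\in\{2,3,4,6\}$, let $\Gamma$ be the group of $m$-th roots of unity, and put $N=mn$. Let $\Lambda\subset\mathbb C$ be a lattice with $\Gamma\Lambda=\Lambda$; for $m=2$ it is arbitrary. Throughout, $\lambda\in\Lambda$ and $\gamma,\delta\in\Gamma$.

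The Weierstrass functions satisfy
$$\sigma(x+\lambda)=\epsilon(\lambda)e^{\eta(\lambda)(x+\lambda/2)}\sigma(x),\qquad \zeta(x+\lambda)=\zeta(x)+\eta(\lambda),$$
where $\epsilon=1$ on $2\Lambda$ and $\epsilon=-1$ elsewhere. Also $\sigma(\gamma x)=\gamma\sigma(x)$ and $\eta(\gamma\lambda)=\gamma^{-1}\eta(\lambda)$. By Legendre's relation, $\eta(\lambda)\lambda'-\eta(\lambda')\lambda$ lies in $2\pi i\mathbb Z$ and equals $\pm2\pi i$ for a basis of $\Lambda$.

The symmetric function $\Phi(x,u)=\sigma(x+u)/(\sigma(x)\sigma(u))$ obeys
$$\begin{gathered}\Phi(x+\lambda,u)=e^{\eta(\lambda)u}\Phi(x,u),\qquad \Phi(\gamma x,\gamma u)=\gamma^{-1}\Phi(x,u),\\ \Phi(x,u)=u^{-1}+\zeta(x)+O(u),\qquad \Phi(x,u)\Phi(-x,u)=\wp(u)-\wp(x).\end{gathered}\tag{4}$$

For each $\gamma\ne1$ and each fixed point $t\in\mathbb C/\Lambda$ of $\gamma$, choose a coupling $c(\gamma,t)$, subject to $c(\gamma,\delta t)=c(\gamma,t)$. Put
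$$\phi_\gamma(x,u)=\sum_t c(\gamma,t)\,e^{\eta((1-\gamma)t)u}\,\Phi\big(x-t,(1-\gamma^{-1})u\big).\tag{5}$$
The terms do not depend on the representatives $t$. From (4) and Legendre's relation,
$$\begin{gathered}\phi_\gamma(x+\lambda,u)=e^{(1-\gamma^{-1})\eta(\lambda)u}\phi_\gamma(x,u),\qquad \phi_\gamma(x,u+\lambda)=e^{(1-\gamma)\eta(\lambda)x}\phi_\gamma(x,u),\\ \phi_\gamma(\delta x,\delta u)=\delta^{-1}\phi_\gamma(x,u).\end{gathered}\tag{6}$$
The poles in $u$ are simple and lie at the points $s$ with $\lambda=(1-\gamma^{-1})s\in\Lambda$. There
$$\operatorname{Res}_{u=s}\phi_\gamma(x,u)=\mathrm{const}\cdot e^{\eta(\lambda)x}.\tag{7}$$

For $m=2$ we write $\phi=\phi_{-1}$ and $c_t=c(-1,t)$. The residue of $\phi(x,u)$ at $x=t\in\frac12\Lambda$ is $c_te^{\eta(2t)u}$. Comparing the poles of two even elliptic functions of $x$ gives
$$\phi(x,u)\phi(-x,u)=F(u)-\sum_tc_t^2\,\wp(x-t),\tag{8}$$
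where $F$ is independent of $x$. By (6), $F$ is even.

Let $V_u$ be the $N$-dimensional space of entire functions with
$$f(x+\lambda)=\epsilon(\lambda)^Ne^{\eta(\lambda)(Nx+N\lambda/2+u)}f(x).$$
Put $\Theta=V_0$. The shift $(\tau_u\theta)(x)=\theta(x+u/N)$ identifies $\Theta$ with $V_u$. On $\Theta$ define
$$(T_\lambda\theta)(x)=e^{\eta(\lambda)(x-\frac{\lambda}{2N})}\theta(x-\lambda/N),\qquad (U_\gamma\theta)(x)=\theta(\gamma^{-1}x).\tag{9}$$
Then $T_{-\lambda}=T_\lambda^{-1}$, $T_{N\lambda}=\pm1$, $U_\gamma T_\lambda=T_{\gamma\lambda}U_\gamma$, and
$$\tau_{u+\lambda}T_\lambda=e^{\eta(\lambda)(u+\lambda/2)/N}\,e^{\eta(\lambda)x}\,\tau_u.\tag{10}$$
For a basis of $\Lambda$, the two operators $T_\lambda$ commute up to a primitive $N$-th root of unity, so they act irreducibly. For an affine map $h(u)=\gamma u+\lambda$ we put $U_h=T_\lambda U_\gamma$.

**Lemma 1.** *(i) An entire traceless function $X:\mathbb C\to\operatorname{End}\Theta$ with $X(u+\lambda)=\operatorname{Ad}(T_\lambda)X(u)$ for all $\lambda$ is zero.*

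*(ii) If $z\notin\Lambda$, an entire function with $f(x+\lambda)=e^{\eta(\lambda)z}f(x)$ for all $\lambda$ is zero.*

**Proof.** (i) $X$ is $N\Lambda$-periodic, hence constant. By irreducibility it is scalar, hence zero.

(ii) If $f\neq0$, then $f'/f$ is elliptic with nonnegative residues, so it is a constant $c$. Then $c\lambda-\eta(\lambda)z\in2\pi i\mathbb Z$ for all $\lambda$, and Legendre's relation gives $z\in\Lambda$. $\square$

Following [13,29], consider the operator on $V_u\otimes V_v$ given by
$$(\mathbf rf)(x,y)=\Phi(x-y,u-v)f(y,x)-\Big(\zeta(x-y)+\frac{\zeta(u-v)}N\Big)f(x,y)+\frac{\partial_x-\partial_y}Nf(x,y).\tag{11}$$
It preserves this space: the poles at $x=y$ cancel, and under lattice shifts the increments of $\zeta(x-y)$ cancel those of the derivative term. The conjugate $(\tau_u\otimes\tau_v)^{-1}\mathbf r\,(\tau_u\otimes\tau_v)$ depends only on $u-v$. We denote it by $r(u-v)\in\operatorname{End}(\Theta\otimes\Theta)$.

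**Proposition 2.** *The poles of $r$ are simple and lie on $\Lambda$, with residue $P-1/N$ at $0$. Both partial traces of $r$ vanish, and*
$$\begin{gathered}r_{21}(-u)=-r_{12}(u),\qquad r(\gamma u)=\gamma^{-1}\operatorname{Ad}(U_\gamma\otimes U_\gamma)r(u),\\ r(u+\lambda)=\operatorname{Ad}(T_\lambda)_1r(u)=\operatorname{Ad}(T_\lambda^{-1})_2r(u).\end{gathered}\tag{12}$$

**Proof.** The poles and the first line of (12) are read off from (11). Replacing $u$ by $u+\lambda$ and $\mathbf r$ by $e^{-\eta(\lambda)x}\mathbf r\,e^{\eta(\lambda)x}$ leaves (11) unchanged. With (10) and skew-symmetry this gives the second line.

It follows that $\operatorname{tr}_1r$ is elliptic without poles and commutes with every $T_\lambda$, so it is a constant scalar. It vanishes because $\operatorname{tr}r$ is odd. The same holds for $\operatorname{tr}_2r$. $\square$

By Lemma 1(i), these properties determine $r$. Thus $r$ is Belavin's $Z_N$-symmetric r-matrix in its traceless normalization. It satisfies [4]
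$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,\qquad r_{ij}=r_{ij}(u_i-u_j).$$
Its average over $\Gamma$ is
$$R_{12}(u,v)=\sum_{\gamma\in\Gamma}\operatorname{Ad}(U_\gamma^{-1})_1\,r_{12}(\gamma u-v).\tag{13}$$

**Proposition 3.** *For $h(u)=\gamma u+\lambda$,*
$$R(hu,v)=\operatorname{Ad}(U_h)_1R(u,v),\qquad R(u,hv)=\gamma^{-1}\operatorname{Ad}(U_h)_2R(u,v).\tag{14}$$
*With $R_{ij}=R_{ij}(u_i,u_j)$, the nondynamical Yang–Baxter equation holds in the form*
$$[R_{12},R_{13}]+[R_{12},R_{23}]+[R_{32},R_{13}]=0.\tag{15}$$

**Proof.** Eq. (14) follows from (12). Let $\alpha^i_\gamma$ replace $u_i$ by $\gamma u_i$ and apply $\operatorname{Ad}(U_\gamma^{-1})_i$. Then
$$R_{ij}=\sum_\gamma\alpha^i_\gamma r_{ij}=\sum_\gamma\gamma\,\alpha^j_\gamma r_{ij},\qquad \alpha^i_\gamma R_{ij}=R_{ij}.$$
Write $[r_{13},r_{23}]=[r_{32},r_{13}]$ in the equation for $r$, and apply $\sum_{\gamma,\delta}\gamma\delta\,\alpha^2_\gamma\alpha^3_\delta$. $\square$

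Now let $m=2$. Following Komori and Hikami [21], put
$$(k(u)f)(x)=\phi(x,\nu)f(-x)-\phi(x,u)f(x),\qquad 2\nu\notin\Lambda.\tag{16}$$
For $f\in V_{\nu-u}$ and $t\in\frac12\Lambda$ we have $f(t)=e^{\eta(2t)(\nu-u)}f(-t)$, so the poles at $x=t$ cancel. Hence $k(u)$ maps $V_{\nu-u}$ to $V_{\nu+u}$. It defines the numerical matrix $K(u)=\tau_{\nu+u}^{-1}k(u)\tau_{\nu-u}$.

**Proposition 4.** *We have $K(-u)K(u)=F(\nu)-F(u)$, which is a nonzero function if some $c_t\ne0$. Moreover $\mathcal B[K]=0$.*

This is the classical form of the result of [21]. Appendix B proves it in our conventions.

## 4 Review of the models

Use the $N$ indices $a=(i,\gamma)$ with $1\le i\le n$ and $\gamma\in\Gamma$. Put
$$x_a=\gamma q_i,\qquad p_a=\gamma^{-1}p_i,\qquad \delta a=(i,\delta\gamma).$$
The phase space consists of the $(q,p)$ for which the $x_a$ are distinct modulo $\Lambda$. The CM Lax operator of type $G(m,1,n)$ is
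$$L_{ab}(u)=\begin{cases}p_a,&b=a,\\ \phi_\gamma(x_a,u),&b=\gamma a,\ \gamma\ne1,\\ g\,\Phi(x_a-x_b,u),&b\notin\Gamma a.\end{cases}\tag{17}$$
Counting $g$, it has $5,7,8,9$ couplings for $m=2,3,4,6$. For $m=1$ the formula gives Krichever's operator.

For $m=2$ we write $a=\pm i$. Then (17) is Takasaki's operator [32], up to normalization in the form used in [6]. By (4) and (8), $\frac14\operatorname{tr}L(u)^2$ differs by a function of $u$ alone from the Inozemtsev Hamiltonian
$$H_I=\frac12\sum_ip_i^2-g^2\sum_{i<j}\big(\wp(q_i-q_j)+\wp(q_i+q_j)\big)-\frac12\sum_{i,t}c_t^2\,\wp(q_i-t).\tag{18}$$
Since $4\wp(2q)=\sum_t\wp(q-t)$, this contains the $B_n$, $C_n$, $D_n$ and $BC_n$ models with unrestricted couplings.

For $m=3,4,6$, we mean by the CM model the system generated by the traces of powers of (17). Its integrability is part of Theorem 1. The matrix (17) is modelled on the elliptic Dunkl operators [10] that underlie the crystallographic CM systems of [9]; see [1] for $n=1$. We neither use nor prove an identification of its traces with the Hamiltonians of [9].

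Finally, let $m=2$ and take nine couplings $\mu,\alpha_1,\dots,\alpha_8$, with $\mu\notin\Lambda$. Put $|\alpha|=\sum_k\alpha_k$ and
$$w(x)=\frac{\prod_{k=1}^8\sigma(x+\alpha_k)}{\sigma(2x)^2},\qquad Y(x,q)=\frac{\sigma(x+q+\mu)\,\sigma(x-q+\mu)}{\sigma(x+q)\,\sigma(x-q)}.$$
The classical van Diejen Hamiltonian [7] is
$$H_{vD}=\sum_{a=\pm1,\dots,\pm n}e^{p_a}w(x_a)\prod_{j\ne|a|}Y(x_a,q_j)+\sum_{t\in\frac12\Lambda/\Lambda}b_t\prod_{j=1}^nY(0,q_j-t),\tag{19}$$
where
$$b_t=\frac{2\,e^{-\eta(2t)|\alpha|/2}}{\sigma(\mu)^2}\lim_{x\to t}(x-t)^2w(x).$$
The usual form with square roots differs from (19) by an overall constant and a canonical shift of the momenta.

## 5 A Lax operator with a numerical r-matrix for the CM models

Put $\psi(x)=\prod_a\sigma(x-x_a)$. It is $\Gamma$-invariant, and it lies in $\Theta$ because $\sum_ax_a=0$. Define $E(u),G(u):\Theta\to\mathbb C^N$ by
$$(E(u)\theta)_a=\theta(x_a+u/N),\qquad (G(u)\theta)_a=\frac{\theta(x_a+u/N)}{\psi'(x_a)}.\tag{20}$$
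In a basis of $\Theta$, $E$ is the intertwiner of [20] and $G$ is the gauge matrix of [17], transposed and evaluated at the $N$ points $\gamma q_i$.

Both maps are invertible for $u\notin\Lambda$, because every $f\in V_u$ satisfies
$$f(x)=\psi(x)\sum_a\frac{f(x_a)}{\psi'(x_a)}\,\Phi(x-x_a,u).\tag{21}$$
Indeed, the difference of the two sides, divided by $\psi$, vanishes by Lemma 1(ii).

**Theorem 1.** *Let $m\in\{2,3,4,6\}$ and $n\ge1$, and let $g$ and $c(\gamma,t)$ be arbitrary. The Lax operator $\widetilde L(u)=G(u)^{-1}L(u)G(u)$ satisfies*
$$\{\widetilde L_1(u),\widetilde L_2(v)\}=[R_{12}(u,v),\widetilde L_1(u)]-[R_{21}(v,u),\widetilde L_2(v)],\tag{22}$$
*where $R$ is the numerical matrix (13), which is also independent of the couplings. For generic $u$, the functions $\operatorname{tr}L(u)^{mk}$, $1\le k\le n$, are independent and in involution.*

*In particular, the Inozemtsev model (18) has a Lax representation with the r-matrix*
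$$R_{12}(u,v)=r_{12}(u-v)+(U_{-1})_1\,r_{12}(-u-v)\,(U_{-1})_1 .$$

**Proof.** Eq. (22) is proved in Appendix A, and it implies involutivity. Independence holds because $\operatorname{tr}L^{mk}=m\sum_ip_i^{mk}$ plus terms of lower degree in $p$. $\square$

For trivial $\Gamma$ the sum (13) has one term. Then (22), in the centre-of-mass frame and up to conventions, is the theorem of [17].

## 6 A Lax operator with numerical r-matrices for the van Diejen model

Let $m=2$ and put
$$2\nu=\sum_{k=1}^4\alpha_k,\qquad 2\bar\nu=2\mu-\sum_{k=5}^8\alpha_k,\qquad \kappa=\bar\nu-n\mu.\tag{23}$$
We assume $\mu,2\nu,2\bar\nu\notin\Lambda$. No balancing relation among the nine couplings is imposed.

Matching residues and using Lemma 1(ii), we find unique constants $c_t$ and $\bar c_t$ whose functions (5) satisfy
$$\phi(x,\nu)=\frac{\prod_{k=1}^4\sigma(x+\alpha_k)}{\sigma(2x)},\qquad \bar\phi\big(-x-\tfrac\mu2,\bar\nu\big)=\frac{\prod_{k=5}^8\sigma(x+\alpha_k)}{\sigma(2x+\mu)}.\tag{24}$$
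Let $K$ and $\bar K$ be the matrices of Proposition 4 for the data $(c_t,\nu)$ and $(\bar c_t,\bar\nu)$. Let $Q(u)$ be the $2n\times2n$ matrix whose only nonzero entries are
$$Q_{aa}(u)=-\phi(x_a,u),\qquad Q_{a,-a}(u)=e^{p_a}\phi(x_a,\nu).\tag{25}$$
Its $2\times2$ blocks are the one-particle factors that occur in [6,27]. Define
$$\mathcal K(u)=E(\kappa+u)^{-1}Q(u)E(\kappa-u),\qquad \mathcal L(u)=\bar K(-u)\,\mathcal K(u).\tag{26}$$

**Theorem 2.** *For every $n\ge1$ the following hold.*

*(a) $\mathcal K$ satisfies the reflection equation with the $Z_{2n}$-symmetric r-matrix,*
$$\{\mathcal K_1(u),\mathcal K_2(v)\}=\mathcal B[\mathcal K].\tag{27}$$
*Hence $\mathcal L$ has the numerical quadratic r-matrix structure (3).*

*(b) For some numerical function $C(u)$,*
$$\operatorname{tr}\mathcal L(u)=\frac{\sigma(\kappa+u+\mu)}{\sigma(\kappa+u)}\,H_{vD}+C(u).\tag{28}$$
*Hence $\mathcal L$ is a Lax operator for the van Diejen model.*

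*(c) For generic $u$, the functions $\operatorname{tr}\mathcal L(u)^k$, $1\le k\le n$, are independent and in involution.*

**Proof.** See Appendix C. $\square$

## 7 Discussions

The proof of Theorem 1 shows that all the dynamical variables of $\widetilde L$ sit in its residue at $u=0$. Up to a constant, this residue is an operator of rank at most one on the $(n+1)$-dimensional space of $\Gamma$-invariant theta functions. The Inozemtsev model is thus a $gl_{n+1}$ gyrostat, which for $n=1$ is that of [25]. This agrees with the $sl_{n+1}$ structure known from the quasi-exact solvability of the quantum model [15].

The entries of $\widetilde L$ are affine in the momenta. So (22) remains exact after the substitution $p_i=-\hbar\partial_{q_i}$, with derivatives on the right and $\{\,,\}$ replaced by $\hbar^{-1}[\,,]$.

We have not treated the quantization of Theorem 2 or the exceptional root systems.

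## Appendix A. The proof of Theorem 1

We determine the poles of $\widetilde L$, compute the brackets of the residues, and apply Lemma 1. Put $\mathbf x=\operatorname{diag}(x_a)$, and define $\Pi_\gamma$ on $\mathbb C^N$ by $(\Pi_\gamma y)_a=y_{\gamma a}$.

**Lemma 2.** *$\widetilde L$ is traceless, and for $h(u)=\gamma u+\lambda$,*
$$\widetilde L(hu)=\gamma^{-1}\operatorname{Ad}(U_h)\widetilde L(u).\tag{A1}$$
*Any pole $s\notin\Lambda$ is simple. Its residue is a linear combination, with numerical coefficients, of the $U_h$ with $h(s)=s$.*

**Proof.** The trace is $\sum_ap_a=0$. By (4) and (6),
$$L(u+\lambda)=e^{\eta(\lambda)\mathbf x}L(u)e^{-\eta(\lambda)\mathbf x},\qquad \Pi_\gamma L(\gamma u)\Pi_\gamma^{-1}=\gamma^{-1}L(u).\tag{A2}$$
By (10) and $\psi'(\gamma x)=\gamma^{-1}\psi'(x)$,
$$G(u+\lambda)T_\lambda=e^{\eta(\lambda)(u+\lambda/2)/N}e^{\eta(\lambda)\mathbf x}G(u),\qquad \Pi_\gamma G(\gamma u)=\gamma\,G(u)U_\gamma^{-1}.\tag{A3}$$
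These give (A1).

By (7), the residue of $L$ at $s\notin\Lambda$ is a numerical combination of the matrices $e^{\eta(\lambda)\mathbf x}\Pi_\gamma$ with $\gamma^{-1}s+\lambda=s$. By (A3),
$$G(s)^{-1}e^{\eta(\lambda)\mathbf x}\Pi_\gamma G(s)=\mathrm{const}\cdot T_\lambda U_{\gamma^{-1}},$$
and the constant is numerical. $\square$

Write $G(u)=G_0+uG_1+\cdots$ and $\partial_i=\partial/\partial q_i$. Let $\mathbf 1$ be the covector $y\mapsto\sum_ay_a$. The entries of $G_0\theta$ are the residues of the elliptic function $\theta/\psi$. Hence
$$\ker G_0=\mathbb C\psi,\qquad \mathbf 1G_0=0.$$
With $\psi_b(x)=\zeta(x-x_b)\psi(x)$ we have
$$\partial_i\psi=-\sum_\gamma\gamma\,\psi_{(i,\gamma)},\qquad (G_0\partial_i\psi)_{(j,\gamma)}=-\gamma\,\delta_{ij}.\tag{A4}$$
Let $\Theta^\Gamma$ be the space of $\Gamma$-invariant elements of $\Theta$. By (A3), $G_0$ maps it into the $n$-dimensional space $\{y:y_{\gamma a}=\gamma y_a\}$. Therefore $\psi,\partial_1\psi,\dots,\partial_n\psi$ is a basis of $\Theta^\Gamma$.

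**Lemma 3.** *The pole of $\widetilde L$ at $0$ is simple, with residue $S=S_0+\psi\otimes\xi$. Here $S_0$ is a numerical combination of the $U_\gamma$. The covector $\xi$ satisfies*
$$\xi(\psi)=\xi_0,\qquad \xi(\partial_i\psi)=-m\tilde p_i,$$
*where $\xi_0$ is a constant and $(q,\tilde p)$ are canonical coordinates.*

**Proof.** Write $L(u)=\rho/u+L_0+\cdots$. By (4) and (7),
$$\rho=gJ+\sum_{\gamma\in\Gamma}\rho_\gamma\Pi_\gamma,$$
where every entry of $J$ is $1$ and the $\rho_\gamma$ are constants. Thus $\mathbf 1\rho=\rho_*\mathbf 1$ for a constant $\rho_*$.

By (21), $G(u)^{-1}=u^{-1}\psi\otimes\mathbf 1+O(1)$. The coefficient of $u^{-2}$ in $\widetilde L$ is therefore $\psi\otimes\mathbf 1\rho G_0=0$. Write $\widetilde L=S/u+S'+\cdots$. Then $G\widetilde L=LG$ gives
$$G_0S=\rho G_0,\qquad G_0S'+G_1S=L_0G_0+\rho G_1.\tag{A5}$$
Since $JG_0=0$, (A3) gives $\rho G_0=G_0S_0$ with $S_0=\sum_\gamma\gamma\rho_\gamma U_\gamma^{-1}$. So $S-S_0$ has image in $\mathbb C\psi$, which defines $\xi$.

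Put $\ell=\mathbf 1G_1$, that is,
$$\ell(\theta)=\frac1N\sum_a\frac{\theta'(x_a)}{\psi'(x_a)}.$$
Clearly $\ell(\psi)=1$. The ratio $\psi_b'(x_a)/\psi'(x_a)$ equals $\zeta(x_a-x_b)$ for $a\ne b$, and $\sum_{c\ne b}\zeta(x_b-x_c)$ for $a=b$. Its sum over $a$ is zero, so $\ell(\partial_i\psi)=0$.

On $\Theta^\Gamma$, $S_0$ acts as the scalar $\sum_\gamma\gamma\rho_\gamma$. Applying $\mathbf 1$ to the second equation of (A5), we obtain for $\theta\in\Theta^\Gamma$
$$\xi(\theta)=\mathbf 1L_0G_0\theta+\xi_0\,\ell(\theta),\qquad \xi_0=\rho_*-\sum_\gamma\gamma\rho_\gamma.$$
Hence $\xi(\psi)=\xi_0$. By (A2), $(L_0)_{\gamma a,\gamma b}=\gamma^{-1}(L_0)_{ab}$. With (A4) this gives $\xi(\partial_i\psi)=-m\tilde p_i$, where
$$\tilde p_i=\sum_a(L_0)_{a,(i,1)}=p_i-g\sum_{j\ne i}\sum_\gamma\zeta(q_i-\gamma q_j)+f(q_i).$$
Here $f$ is a function of one variable that comes from the $\phi_\gamma$.

For $j\ne i$ we have $\partial_j\tilde p_i=-g\sum_\gamma\gamma\,\wp(q_i-\gamma q_j)$. This is symmetric in $i$ and $j$, because $\wp(\gamma x)=\gamma^{-2}\wp(x)$. So $p\mapsto\tilde p$ is canonical. $\square$

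Let $\mathfrak c\subset\operatorname{End}\Theta$ be the centralizer of the $U_\gamma$. By (A1), $S\in\mathfrak c$. Put $S_X=\operatorname{tr}(XS)$.

**Lemma 4.** *For numerical $X,X'\in\mathfrak c$ we have $\{S_X,S_{X'}\}=-m\,S_{[X,X']}$.*

**Proof.** Since $X\psi\in\Theta^\Gamma$, there is a unique operator $D_X=a_X(q)+\sum_ib_X^i(q)\partial_i$ with $X\psi=D_X\psi$. As $X$ commutes with $D_{X'}$, we have $XX'\psi=D_{X'}D_X\psi$. Hence $D_{[X,X']}=-[D_X,D_{X'}]$.

For $D=a+\sum_ib^i\partial_i$ put $\langle D\rangle=\xi_0a-m\sum_ib^i\tilde p_i$. The canonical brackets give
$$\{\langle D\rangle,\langle D'\rangle\}=m\langle[D,D']\rangle.$$
By Lemma 3, $S_X=\operatorname{tr}(XS_0)+\langle D_X\rangle$. Finally $\operatorname{tr}([X,X']S_0)=0$, since $S_0$ commutes with $X$. $\square$

**Proof of (22).** Fix a generic $v$, and let $\Delta(u)$ be the left side of (22) minus the right side. Then $\operatorname{tr}_1\Delta=0$. By (14) and (A1),
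$$\Delta(hu)=\gamma^{-1}\operatorname{Ad}(U_h)_1\Delta(u).$$
By Lemma 1(i), applied in the first factor, it suffices to show that $\Delta$ has no poles. Its poles are at most simple. Up to the maps $h$ there are three cases.

*The point $u=v$.* The residue is $-[P,\widetilde L_1(v)+\widetilde L_2(v)]=0$.

*A pole $s\notin\Lambda$ of $\widetilde L$.* The left side of (22) is regular, since the residue of $\widetilde L$ is numerical. The right side has residue $[R_{12}(s,v),\operatorname{Res}_s\widetilde L_1]$. By (14), $R_{12}(s,v)$ commutes with $(U_h)_1$ whenever $h(s)=s$. So this residue vanishes by Lemma 2.

*The point $u=0$.* The residue is
$$\Delta_0(v)=\{S_1,\widetilde L_2(v)\}-[R_{12}(0,v),S_1].$$
As a function of $v$ it satisfies $\operatorname{tr}_2\Delta_0=0$ and $\Delta_0(v+\lambda)=\operatorname{Ad}(T_\lambda)_2\Delta_0(v)$. By Lemmas 2 and 3, its poles are simple and lie on $\Lambda$. Its residue at $v=0$ is
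$$\{S_1,S_2\}+[\Xi,S_1],\qquad \Xi=\sum_\gamma\operatorname{Ad}(U_\gamma^{-1})_1P.$$
This element lies in $\mathfrak c\otimes\mathfrak c$, on which the trace form is nondegenerate. Its pairing with $X\otimes X'\in\mathfrak c\otimes\mathfrak c$ is $\{S_X,S_{X'}\}+m\operatorname{tr}(X[X',S])$, which is zero by Lemma 4. So $\Delta_0$ is entire, and it vanishes by Lemma 1(i). $\square$

## Appendix B. The proof of Proposition 4

Since $\phi(x,-u)=-\phi(-x,u)$, the terms with $f(-x)$ cancel in $k(-u)k(u)f$. What remains is $(F(\nu)-F(u))f$, by (8).

If some $c_t\neq0$, then $\phi$ has a pole in $u$, by (6) and Lemma 1(ii). By (7) and (8), $F$ then has a double pole, so it is not constant.

By (6), $k(u+\lambda)=e^{\eta(\lambda)x}k(u)e^{\eta(\lambda)x}$. With (7) and (10) this gives
$$K(u+\lambda)=e^{-2\eta(\lambda)\nu/N}T_\lambda K(u)T_\lambda,\qquad \operatorname{Res}_{u=s}K=\mathrm{const}\cdot T_{2s}\quad(s\in\tfrac12\Lambda).$$
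These simple poles are the only poles of $K$.

Fix a generic $v$ and write $\mathcal B(u)=\mathcal B[K]$. By (12),
$$\mathcal B(u+\lambda)=e^{-2\eta(\lambda)\nu/N}(T_\lambda)_1\,\mathcal B(u)\,(T_\lambda)_1.\tag{B1}$$
The poles of $\mathcal B$ are at most simple, and we check their residues modulo $\Lambda$.

- At $u=v$ the residue is $[P,K_1(v)K_2(v)]=0$.
- At $u=-v$ it is $K_1(-v)PK_2(v)-K_2(v)PK_1(-v)$. This vanishes because $K(-v)K(v)=K(v)K(-v)$ is scalar.
- At $u=s\in\frac12\Lambda$, with $T=(T_{2s})_1$, it is proportional to
$$\big(r(s-v)T-Tr(-s-v)\big)K_2+K_2\big(Tr(v-s)-r(v+s)T\big),$$
which vanishes by (12).

So $\mathcal B$ is entire. By (B1) and $T_{N\lambda}=\pm1$, the entries of $x\mapsto\mathcal B(Nx)$ have multipliers $e^{-2\eta(\lambda)\nu}$. They vanish by Lemma 1(ii), since $2\nu\notin\Lambda$. $\square$

## Appendix C. The proof of Theorem 2

Let $e_{ab}$ be the matrix units, and put $e_a=e_{aa}$ and $\Omega=\sum_ae_a\otimes e_a-1/N$. The matrix $A(u)=N\,\partial_uE(u)\,E(u)^{-1}$ sends the values of $f\in V_u$ at the points $x_a$ to the values of $f'$. Put
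$$r^F(u)=\zeta(u)\,\Omega+\sum_{a\ne b}\big(\Phi(x_a-x_b,u)\,e_{ab}\otimes e_{ba}-\zeta(x_a-x_b)\,e_a\otimes e_b\big).$$
The next lemma is the classical limit of the vertex–face correspondence [20].

**Lemma 5.** *We have*
$$\operatorname{Ad}\big(E_1(u)E_2(v)\big)\,r(u-v)=r^F(u-v)-\Omega\big(A_1(u)-A_2(v)\big).$$

**Proof.** Evaluate (11) at $(x,y)=(x_a,x_b)$. For $a\ne b$ the result is immediate. For $a=b$, use that $\Phi(x-y,z)f(y,x)-\zeta(x-y)f(x,y)$ tends to $\zeta(z)f-(\partial_x-\partial_y)f$ as $y\to x$. $\square$

**Proof of (a).** We show that the defect in (27) can be computed at one special value of $(\kappa,p)$, where $\mathcal K$ is numerical. In this proof $\kappa$ is a free parameter.

Write $A^\pm=A(\kappa\pm u)$ in the first tensor factor and $A^\pm=A(\kappa\pm v)$ in the second. Put $d_i=e_i-e_{-i}$. Then
$$\partial_{q_i}E=d_iAE,\qquad \partial_{p_i}Q=[e_i,Q]=-[e_{-i},Q].\tag{C1}$$
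Consequently
$$E(\kappa+u)\,\partial_{q_i}\mathcal K\,E(\kappa-u)^{-1}=\partial_{q_i}Q+C_i,\qquad C_i=Qd_iA^--d_iA^+Q.$$

For $X\in\operatorname{End}(\Theta\otimes\Theta)$ put
$$X^\wedge=E_1(\kappa+u)E_2(\kappa+v)\,X\,E_1(\kappa-u)^{-1}E_2(\kappa-v)^{-1}.$$
Since $E$ does not depend on $p$,
$$\{\mathcal K_1,\mathcal K_2\}^\wedge=\{Q_1,Q_2\}+\sum_i\big(C_i\otimes\partial_{p_i}Q-\partial_{p_i}Q\otimes C_i\big).\tag{C2}$$

Now apply Lemma 5 to the four terms of $\mathcal B[\mathcal K]^\wedge$. In the order of (2), the pairs of arguments are
$$(\kappa+u,\kappa+v),\quad(\kappa-u,\kappa-v),\quad(\kappa-u,\kappa+v),\quad(\kappa+u,\kappa-v).$$
The terms with $r^F$ add up to $\mathcal B^F[Q]$, which denotes (2) with $r^F$ in place of $r$. In the other terms the scalar part of $\Omega$ cancels. The terms with $A_1$ give
$$-\sum_a(e_aA^+Q-Qe_aA^-)\otimes[e_a,Q]=\sum_iC_i\otimes\partial_{p_i}Q,$$
by (C1). The terms with $A_2$ give
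$$\sum_a[e_a,Q]\otimes(e_aA^+Q-Qe_aA^-)=-\sum_i\partial_{p_i}Q\otimes C_i.$$
Comparing with (C2), we find
$$\big(\mathcal B[\mathcal K]-\{\mathcal K_1,\mathcal K_2\}\big)^\wedge=\mathcal B^F[Q]-\{Q_1,Q_2\}=:\mathcal D(q,p).\tag{C3}$$

The right side does not contain $\kappa$. Put $D=\operatorname{diag}(e^{p_a/2})$. Then $Q(q,p+p')=DQ(q,p')D^{-1}$, and $r^F$ commutes with $D\otimes D$. Hence
$$\mathcal D(q,p)=\operatorname{Ad}(D\otimes D)\,\mathcal D(q,0).$$

It is therefore enough to evaluate the left side of (C3) at $\kappa=\nu$, $p=0$. There (16) and (25) give $Q(u)E(\nu-u)=E(\nu+u)K(u)$, so $\mathcal K=K$ for all $q$. Thus $\partial_{q_i}\mathcal K=0$ at these points, and $\{\mathcal K_1,\mathcal K_2\}$ vanishes there. Also $\mathcal B[K]=0$ by Proposition 4.

So $\mathcal D=0$, which proves (27) for every $\kappa$ and $p$. Propositions 1 and 4 now give (3). $\square$

**Proof of (b).** Again let $\kappa=\bar\nu-n\mu$. The matrix $\mathcal L$ is conjugate to $ZQ$, where
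$$Z=E(\kappa-u)\,\bar K(-u)\,E(\kappa+u)^{-1}.$$
Since $(\bar\nu-\kappa)/N=\mu/2$, the operator $\tau_{\kappa-u}\bar K(-u)\tau_{\kappa+u}^{-1}$ sends $f\in V_{\kappa+u}$ to
$$\bar\phi(x-\tfrac\mu2,\bar\nu)f(\mu-x)-\bar\phi(x-\tfrac\mu2,-u)f(x).$$
Evaluate this at $x=-x_a$, and use (21) and (24). The result is
$$Z_{-a,b}=\sigma(\mu)\,W_a\,\frac{\psi'(x_a)}{\psi'(x_b)}\,\Phi(x_a-x_b+\mu,\kappa+u)-\delta_{b,-a}\,\bar\phi(-x_a-\tfrac\mu2,-u),\tag{C4}$$
where
$$W_a=\frac{\prod_{k=5}^8\sigma(x_a+\alpha_k)}{\sigma(2x_a)}\prod_{j\ne|a|}Y(x_a,q_j).$$

Put $\chi=\sigma(\mu)\Phi(\mu,\kappa+u)$, the prefactor in (28). By (24), $\sum_aZ_{-a,a}Q_{a,-a}$ is $\chi$ times the first sum in (19). The rest of $\operatorname{tr}(ZQ)$ is $\mathcal V(q)=\sum_aZ_{-a,-a}Q_{-a,-a}$, that is,
$$\mathcal V=\sum_a\phi(-x_a,u)\Big(\sigma(\mu)W_a\Phi(2x_a+\mu,\kappa+u)+\bar\phi(-x_a-\tfrac\mu2,-u)\Big).$$

The function $\mathcal V$ is invariant under permutations and sign changes of the $q_i$. Under $x_a\to x_a+\lambda$, $W_a$ is multiplied by $e^{-2\eta(\lambda)\kappa}$, by (23). It is elliptic in the other variables. Hence $\mathcal V$ is elliptic in every $q_i$.

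By its definition, $Z$ is holomorphic wherever the $x_a$ are distinct modulo $\Lambda$. So $\mathcal V$ can have poles only along $q_i\pm q_j\in\Lambda$ ($i\ne j$) and along $q_i=t\in\frac12\Lambda$. Each of these hyperplanes is fixed by a reflection that preserves $\mathcal V$.

Along a hyperplane of the first kind the pole is at most simple, so by symmetry it is absent.

Along $q_i=t$ the pole is at most double, and $\mathcal V$ is even in $q_i-t$. Only the terms $a=\pm i$ are singular, and they have the same leading coefficient. As $x\to t$,
$$\phi(-x,u)\sim-e^{-\eta(2t)(u+\nu)}\phi(x,\nu),\qquad \sigma(\mu)\Phi(2x+\mu,\kappa+u)\to e^{\eta(2t)(\kappa+u)}\chi,$$
where $\sim$ means equality of the polar parts. Also
$$Y(t,q)=e^{\eta(2t)\mu}Y(0,q-t),\qquad \kappa-\nu+(n-1)\mu=-|\alpha|/2.$$
The coefficient of $(q_i-t)^{-2}$ in $\mathcal V$ is therefore
$$-2\chi\,e^{-\eta(2t)|\alpha|/2}\Big(\lim_{x\to t}(x-t)^2w(x)\Big)\prod_{j\ne i}Y(0,q_j-t)=-\chi\,\sigma(\mu)^2\,b_t\prod_{j\ne i}Y(0,q_j-t).$$

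By (4), $Y(0,y)=\sigma(\mu)^2(\wp(\mu)-\wp(y))$. Hence
$$\mathcal V-\chi\sum_tb_t\prod_jY(0,q_j-t)$$
has no polar divisor on $(\mathbb C/\Lambda)^n$, and so it is independent of $q$. This proves (28). The Lax equation follows from Proposition 1. $\square$

**Proof of (c).** Involutivity follows from Proposition 1. For independence, it suffices to treat the elementary symmetric functions $I_1,\dots,I_n$ of the eigenvalues of $ZQ$.

Fix generic $q$ and $u$. Each $I_k$ is a Laurent polynomial in $e^{p_1},\dots,e^{p_n}$ of total degree at most $k$. Its part of degree $k$ is the sum of the principal $k\times k$ minors of
$$\big(Z_{-i,j}\,\phi(q_j,\nu)\,e^{p_j}\big)_{i,j=1}^n.$$
We use Frobenius' determinant formula
$$\det\big[\Phi(y_i-q_j,z)\big]=\frac{\sigma\big(z+\sum_i(y_i-q_i)\big)}{\sigma(z)}\,\frac{\prod_{i<j}\sigma(y_i-y_j)\,\sigma(q_j-q_i)}{\prod_{i,j}\sigma(y_i-q_j)}$$
with $y_i=q_i+\mu$. Together with (C4), it shows that these minors are nonzero.

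The leading monomial of $I_k$ in the graded lexicographic order is thus $e^{p_1+\dots+p_k}$. These $n$ monomials are multiplicatively independent. So $I_1,\dots,I_n$ are algebraically independent as functions of the $e^{p_i}$, and their Jacobian with respect to $p$ is not identically zero. $\square$

## References

1. P. C. Argyres, O. Chalykh, Y. Lü, *Complex crystallographic reflection groups and Seiberg–Witten integrable systems: rank 1 case*, arXiv:2309.12760.
2. J. Avan, M. Talon, Nucl. Phys. **B352** (1991) 215.
3. O. Babelon, C.-M. Viallet, Phys. Lett. **B237** (1990) 411.
4. A. A. Belavin, Nucl. Phys. **B180** (1981) 189; A. A. Belavin, V. G. Drinfeld, Funct. Anal. Appl. **16** (1982) 159.
5. H. W. Braden, T. Suzuki, Lett. Math. Phys. **30** (1994) 147.
6. O. Chalykh, *Quantum Lax pairs via Dunkl and Cherednik operators*, Commun. Math. Phys. **369** (2019) 261.
7. J. F. van Diejen, *Integrability of difference Calogero–Moser systems*, J. Math. Phys. **35** (1994) 2983.
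8. D. Domanevsky, A. Zotov, arXiv:2610.37165.
9. P. Etingof, G. Felder, X. Ma, A. Veselov, *On elliptic Calogero–Moser systems for complex crystallographic reflection groups*, arXiv:1003.4689.
10. P. Etingof, X. Ma, *On elliptic Dunkl operators*, Michigan Math. J. **57** (2008) 293.
11. H. Fan, B.-Y. Hou, G.-L. Li, K.-J. Shi, Y.-S. Wang, arXiv:q-alg/9711018.
12. L. Fehér, B. G. Pusztai, *The non-dynamical r-matrices of the degenerate Calogero–Moser models*, arXiv:math-ph/0005021.
13. G. Felder, V. Pasquier, Lett. Math. Phys. **32** (1994) 167.
14. M. Forger, A. Winterhalder, *From dynamical to numerical R-matrices: a case study for the Calogero models*, arXiv:hep-th/0212273.
15. D. Gómez-Ullate, A. González-López, M. A. Rodríguez, Phys. Lett. **B511** (2001) 112.
16. K. Hasegawa, *Ruijsenaars' commuting difference operators as commuting transfer matrices*, arXiv:q-alg/9512029.
17. B.-Y. Hou, W.-L. Yang, *The nondynamical r-matrix structure for the elliptic $A_{n-1}$ Calogero–Moser model*, preprint IMPNWU-971109 (1997); J. Phys. **A32** (1999) 1475.
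18. B.-Y. Hou, W.-L. Yang, J. Math. Phys. **41** (2000) 357.
19. V. I. Inozemtsev, Lett. Math. Phys. **17** (1989) 11.
20. M. Jimbo, T. Miwa, M. Okado, Nucl. Phys. **B300** (1988) 74.
21. Y. Komori, K. Hikami, *Elliptic K-matrix associated with Belavin's symmetric R-matrix*, Nucl. Phys. **B494** (1997) 687.
22. Y. Komori, K. Hikami, J. Phys. **A30** (1997) 4341.
23. I. M. Krichever, Funct. Anal. Appl. **14** (1980) 282.
24. A. Levin, M. Olshanetsky, A. Zotov, Commun. Math. Phys. **236** (2003) 93.
25. A. Levin, M. Olshanetsky, A. Zotov, *Painlevé VI, rigid tops and reflection equation*, Commun. Math. Phys. **268** (2006) 67.
26. A. Levin, M. Olshanetsky, A. Zotov, arXiv:1603.06101.
27. A. Mostovskii, A. Zotov, arXiv:2601.06826 and arXiv:2611.39174.
28. B. G. Pusztai, *On the classical r-matrix structure of the rational $BC_n$ Ruijsenaars–Schneider–van Diejen system*, arXiv:1508.03556.
29. Y. Shibukawa, K. Ueno, Lett. Math. Phys. **25** (1992) 239.
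30. E. K. Sklyanin, Funct. Anal. Appl. **21** (1987) 164; J. Phys. **A21** (1988) 2375.
31. E. K. Sklyanin, *Dynamical r-matrices for the elliptic Calogero–Moser model*, arXiv:hep-th/9308060.
32. K. Takasaki, *Elliptic Calogero–Moser systems and isomonodromic deformations*, J. Math. Phys. **40** (1999) 5787.
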